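\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{\Large Bayesian and Robust Decision Processes\\
with Long-run Average Objectives:\\ Value, Memory and Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A decision-maker controls a finite Markov decision process, possibly partially observable, whose transitions and rewards are unknown. We prove that under every prior the optimal average rewards converge, and that finite-memory strategies are approximately optimal for all long horizons. No recurrence or identifiability is assumed. The same holds for the worst case over any compact set of models, rectangular or not, whose nonzero transition probabilities are bounded away from zero. It follows that comparing the worst-case value with a threshold is recursively enumerable. We show that this problem is undecidable, even when the state is observed and the models form a convex polytope.
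\end{abstract}

\section{Introduction}

A Markov Decision Process (MDP) describes a system whose state moves at random under the actions of a decision-maker. In a Partially Observable MDP (POMDP), the state is seen only through signals. In practice the transition probabilities themselves are seldom known, and there are two classical ways to account for this. In the \emph{Bayesian} problem, the model is drawn from a prior \cite{Bel61,Mar67,Kum85,RCP07}. In the \emph{robust} problem, an adversary picks it from a given set \cite{Iye05,NE05,WKR13}. In this paper the model is chosen once and stays fixed, so the decision-maker can learn about it while playing.

The first questions about long horizons are whether the optimal average rewards converge, and whether one strategy is nearly optimal for all long horizons. Positive answers are known in three situations.
\begin{enumerate}
\item[(i)] \emph{Mistakes can be undone.} Under communication assumptions, one can learn to do as well as if the model were known \cite{EKM05,JOA10}. Wang and Si \cite{WS26} solve the robust problem for MDPs when such learning is possible.
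\item[(ii)] \emph{The set of models is rectangular}, meaning that the adversary chooses the transitions separately at each state. Robust MDPs are then closely related to stochastic games; see Grand-Cl\'ement, Petrik and Vieille \cite{GPV23} for the average criterion.
\item[(iii)] \emph{There are finitely many models.} The model can then be added to the state of a finite POMDP. Such a POMDP has a long-run value \cite{RSV02,Ren11,RV17,VZ16}. Finite-memory strategies approximate it, as shown by Yu and Bertsekas \cite{YB08} when the value is constant and by Chatterjee, Saona and Ziliotto \cite{CSZ22} in general.
\end{enumerate}

To our knowledge, the general case has remained open, even when the state is observed. It arises as soon as a real parameter is shared between states and some decisions are irreversible. The general existence theorems \cite{Ren11,RV17,VZ16} rest on equicontinuity, and they give convergence that is uniform in the initial belief. Both properties fail here. Moreover, replacing the set of models by a finite subset, however fine, can change the value by a fixed amount (Proposition~\ref{prop:finite}).

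\medskip
We obtain the following results.
\begin{itemize}
\item \emph{Value and strategy complexity.} For every prior on finite POMDPs, the finite-horizon and discounted values converge to the long-run average value. For every $\eps>0$, one deterministic finite automaton is $\eps$-optimal for all long horizons. The number of states and the support of the transitions may be unknown too.
\item \emph{Robust control.} The same conclusions hold in the worst case over a compact set of models whose nonzero transition probabilities are bounded away from zero, with a random initial state for the automaton. A least favourable prior exists. The lower bound on the probabilities cannot be dropped.
\item \emph{Computational complexity.} Deciding whether the robust value exceeds a threshold is recursively enumerable (r.e.). It is undecidable already for a reachability objective in a fully observed MDP with a polytope of transition functions.
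\end{itemize}

The proof is built on the main idea of \cite{CSZ22}. A strategy whose average reward converges to a function of the initial state can be cut into blocks and restarted forever, with no accumulation of errors, provided that one remembers a finite object called the \emph{super-support}. We make two changes. First, the super-support of \cite{CSZ22} is defined from the long-run rewards of the states, which now depend on the unknown model. Ours depends only on which transitions are possible, so it serves a continuum of models at once. Second, \cite{CSZ22} starts from the existence of the value, which is what we have to prove. We start instead from the best reward of a finite automaton. This is a lower semi-continuous function of the belief, and that one-sided property can replace equicontinuity.

\section{Model and statement of results}

\subsection{Model}

We write $\Delta(\mc C)$ for the set of Borel probability measures on a Polish space $\mc C$, with the topology of weak convergence. Fix a finite set of actions $\mc A$ and a finite set of signals $\mc S$.

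A \emph{model} is a finite POMDP $\theta=(\mc K_\theta,q_\theta,g_\theta,p_\theta)$. It has a state set $\mc K_\theta=\{1,\dots,d\}$ for some $d\geq1$, transitions $q_\theta\colon\mc K_\theta\times\mc A\to\Delta(\mc K_\theta\times\mc S)$, rewards $g_\theta\colon\mc K_\theta\times\mc A\to[0,1]$ and an initial law $p_\theta\in\Delta(\mc K_\theta)$. The first state $K_1$ has law $p_\theta$. At stage $m$, the action $A_m$ yields the reward $G_m:=g_\theta(K_m,A_m)$, and $(K_{m+1},S_m)$ has law $q_\theta(K_m,A_m)$. When choosing $A_m$, the decision-maker knows only the \emph{history} $H_m:=(A_1,S_1,\dots,A_{m-1},S_{m-1})$. A \emph{set of MDPs} is a set of models with a common state set and a common deterministic initial state, in which the signal is the new state.

A \emph{strategy} maps histories to actions. A \emph{mixed strategy} is a probability measure on strategies; by Kuhn's theorem this covers randomization during play. Let $\EE^\theta_\sigma$ be the expectation in model $\theta$ under $\sigma$.

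An \emph{evaluation} is a probability $w=(w_m)_{m\geq1}$ on the stages. Its \emph{variation} is $I(w):=\sum_{m\geq1}|w_m-w_{m-1}|$, where $w_0:=0$. Put
\[
\gamma_w^\theta(\sigma):=\EE^\theta_\sigma\Big(\sum_{m\geq1}w_mG_m\Big),
\qquad
\gamma_\infty^\theta(\sigma):=\EE^\theta_\sigma\Big(\liminf_{n\to\infty}\frac1n\sum_{m=1}^nG_m\Big).
\]
The subscript $n$ stands for the uniform evaluation on $\{1,\dots,n\}$, whose variation is $2/n$. The $\lambda$-discounted evaluation has variation $2\lambda$. For every bounded sequence $(c_m)$, summation by parts gives
\begin{equation}\label{eq:abel}
\Big|\sum_{m\geq1}w_m(c_m-c_{m+1})\Big|\leq I(w)\sup_m|c_m|.
\end{equation}

\begin{Definition}[Graph of a model]
The \emph{graph} of $\theta$ consists of the set $\mc K_\theta$ and of the \emph{edges} $(k,a,k',s)$ such that $q_\theta(k,a)(k',s)>0$.
\end{Definition}

There are countably many graphs. Give the set of models with a given graph its Euclidean topology, and let $\mc T$ be the topological disjoint union of these sets. Then $\mc T$ is a Polish space, and its Borel sets are the usual ones.

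\begin{Definition}[Bayesian values]
A \emph{prior} is any $\mu\in\Delta(\mc T)$. For $*\in\{w,\infty\}$, put
\[
\gamma_*^\mu(\sigma):=\int\gamma_*^\theta(\sigma)\,\mu(d\theta),
\qquad v_*(\mu):=\sup_\sigma\gamma_*^\mu(\sigma).
\]
\end{Definition}

By linearity, allowing mixed strategies does not change $v_*(\mu)$.

\begin{Definition}[Robust values]
For a nonempty set $\Theta\subseteq\mc T$ and $*\in\{w,\infty\}$, put
\[
u_*(\Theta):=\sup_{\sigma\text{ mixed}}\ \inf_{\theta\in\Theta}\gamma_*^\theta(\sigma).
\]
The set $\Theta$ is \emph{admissible} if it is compact in $\mc T$. Equivalently, the number of states is bounded on $\Theta$, the set is closed in the Euclidean sense, and the nonzero transition probabilities are bounded away from zero.
\end{Definition}

Every Euclidean compact set of models with a common graph is admissible. This is the usual graph-preserving assumption for parametric MDPs \cite{WJPK19}.

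\subsection{Contribution}

\begin{Definition}[Finite memory]
A strategy has \emph{finite memory} if it is generated by a finite set $\mc M$, an initial element of $\mc M$, an action map $\sigma_a\colon\mc M\to\mc A$ and an update map $\sigma_u\colon\mc M\times\mc S\to\mc M$. A \emph{finite-memory mixture} is a mixed strategy supported on finitely many finite-memory strategies. It can be seen as one automaton with a random initial state.
\end{Definition}

Our main theorem makes no assumption on the prior.

\begin{Theorem}\label{thm:bayes}
For every prior $\mu$, we have $v_w(\mu)\to v_\infty(\mu)$ as $I(w)\to0$. For every $\eps>0$, there are a finite-memory strategy $\sigma$ and $\delta>0$ such that
\[
\gamma_\infty^\mu(\sigma)\geq v_\infty(\mu)-\eps
\qquad\text{and}\qquad
\gamma_w^\mu(\sigma)\geq v_\infty(\mu)-\eps\quad\text{whenever }I(w)\leq\delta.
\]
\end{Theorem}

\begin{Theorem}\label{thm:robust}
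For every admissible set $\Theta$,
\[
\lim_{I(w)\to0}u_w(\Theta)=u_\infty(\Theta)=\min_{\mu\in\Delta(\Theta)}v_\infty(\mu).
\]
For every $\eps>0$, there are a finite-memory mixture $\sigma$ and $\delta>0$ such that $\gamma_\infty^\theta(\sigma)$ and $\gamma_w^\theta(\sigma)$ are at least $u_\infty(\Theta)-\eps$, for all $\theta\in\Theta$ and all $w$ with $I(w)\leq\delta$.
\end{Theorem}

These theorems cannot be obtained by passing to the limit along finite subsets of models.

\begin{Proposition}\label{prop:finite}
There is an admissible set $\Theta$ of MDPs such that $u_\infty(\Theta)=1/2$, while $u_\infty(\Theta')\geq5/9$ for every finite nonempty $\Theta'\subseteq\Theta$. On $\Delta(\Theta)$, the function $v_\infty$ is discontinuous and the convergence of $(v_n)$ is not uniform.
\end{Proposition}

Lastly, Euclidean compactness is not enough for Theorem~\ref{thm:robust}.

\begin{Proposition}\label{prop:boundary}
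There is a line segment $\Theta$ of MDPs such that $u_\infty(\Theta)\leq1/2$, while $v_\infty(\mu)=1$ for every prior $\mu$ on $\Theta$. There is also a Euclidean compact set $\Theta$ of MDPs such that $(u_n(\Theta))$ does not converge.
\end{Proposition}

Section~\ref{sec:cons} derives Theorem~\ref{thm:robust} from Theorem~\ref{thm:bayes}, and treats complexity and learning. Section~\ref{sec:ex} proves the negative results. Section~\ref{sec:structure} reduces Theorem~\ref{thm:bayes} to two lemmas, which are proved in Section~\ref{sec:super} and Appendix~\ref{app}.

\section{Consequences of the results}\label{sec:cons}

\subsection{Robust $\eps$-optimal strategies}

A \emph{hidden state} is a pair $x=(\theta,k)$ with $k\in\mc K_\theta$. Hidden states form a Polish space $\mc X\subseteq\mc T\times\mathbb N$. A superscript $x$ means that the model is $\theta$ and $K_1=k$.

The next lemma is standard perturbation theory for Markov chains; compare \cite{Sch68,Sol03} and \cite{CSZ22}. Its proof does not use our theorems.

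\begin{Lemma}\label{lem:reg}
Let $\sigma$ be a finite-memory strategy.
\begin{enumerate}
\item The map $x\mapsto\gamma_\infty^x(\sigma)$ is continuous on $\mc X$. For a fixed graph and initial state, it is a rational function of the entries of $\theta$, which can be computed from $\sigma$, the graph and that state.
\item There is a continuous function $C_\sigma\colon\mc T\to[0,\infty)$ such that, for all $x=(\theta,k)$ and all $w$,
\[
|\gamma_w^x(\sigma)-\gamma_\infty^x(\sigma)|\leq C_\sigma(\theta)\,I(w).
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
Fix a graph. The state and the memory form a finite Markov chain, with transition matrix $Q_\theta$ and reward vector $r_\theta$. Both are linear in the entries of $\theta$, and the zero pattern of $Q_\theta$ is constant. Let $\Pi_\theta$ be the Ces\`aro limit of the powers of $Q_\theta$. Average rewards converge almost surely in a finite chain, so $\gamma^x_\infty(\sigma)$ is a coordinate of $\Pi_\theta r_\theta$.

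The recurrent classes do not depend on $\theta$. Their stationary laws, and the probabilities of reaching them, solve nonsingular linear systems with coefficients affine in $\theta$. These quantities determine $\Pi_\theta$, so Cramer's rule proves the first statement.

The matrix $\mathrm{Id}-Q_\theta+\Pi_\theta$ is invertible. The vector $f_\theta:=(\mathrm{Id}-Q_\theta+\Pi_\theta)^{-1}(r_\theta-\Pi_\theta r_\theta)$ is continuous in $\theta$ and satisfies $\Pi_\theta f_\theta=0$. Hence
\[
Q_\theta^{m-1}r_\theta-\Pi_\theta r_\theta=Q_\theta^{m-1}f_\theta-Q_\theta^mf_\theta
\qquad(m\geq1).
\]
By \eqref{eq:abel}, the second statement holds with $C_\sigma(\theta):=\|f_\theta\|_\infty$.
\end{proof}

We use the following case of Sion's minimax theorem \cite{Sio58}. For a function on a product of two convex sets that is affine and continuous in each variable, the infimum over one set and the supremum over the other commute if one of the sets is compact.

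\begin{proof}[Proof of Theorem~\ref{thm:robust} assuming Theorem~\ref{thm:bayes}]
Let $\mc F$ be the set of functions $\theta\mapsto\gamma_\infty^\theta(\sigma)$ on $\Theta$, where $\sigma$ is a finite-memory mixture. It is convex, and its elements are continuous by Lemma~\ref{lem:reg}. By Theorem~\ref{thm:bayes}, $v_\infty(\mu)=\sup_{f\in\mc F}\int f\,d\mu$. So $v_\infty$ is lower semi-continuous, and it has a minimizer $\mu^*$ on the compact set $\Delta(\Theta)$. The minimax theorem gives
\[
\sup_{f\in\mc F}\ \min_{\theta\in\Theta}f(\theta)=v_\infty(\mu^*).
\]
Take a finite-memory mixture $\sigma$ with $\gamma_\infty^\theta(\sigma)\geq v_\infty(\mu^*)-\eps/2$ on $\Theta$. The functions given by Lemma~\ref{lem:reg}(2) for its components are bounded on $\Theta$. Hence $\gamma_w^\theta(\sigma)\geq v_\infty(\mu^*)-\eps$ on $\Theta$ once $I(w)$ is small enough.

Conversely, $u_\infty(\Theta)\leq v_\infty(\mu^*)$ and $u_w(\Theta)\leq v_w(\mu^*)$. The last quantity tends to $v_\infty(\mu^*)$ by Theorem~\ref{thm:bayes}.
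\end{proof}

\subsection{Complexity}

\begin{Definition}[Robust threshold problem]
The input consists of $\mc A$, $\mc S$, a graph, a rational number $c$, and an admissible set $\Theta$ of models with that graph. The set $\Theta$ is given by a first-order formula over the reals with rational coefficients. The question is whether $u_\infty(\Theta)>c$.
\end{Definition}

\noindent\emph{Earlier work.}
With partial observation, the problem is undecidable for a single model \cite{MHC03}, and r.e.\ for a single model by \cite{CSZ22}. With full observation, evaluating a given policy against a non-rectangular polytope is NP-hard \cite{WKR13}. Reachability in parametric MDPs has been studied for memoryless robust strategies \cite{WJPK19}, and under a discretized prior \cite{ABCKS18}. For finite sets of MDPs, reachability values can be approximated \cite{RS14,CDRS25}.

\begin{Theorem}\label{thm:complexity}
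The robust threshold problem is r.e. It is undecidable even if $c=1/2$, $\Theta$ is a rational convex polytope of MDPs, and the reward is the indicator function of one absorbing state.
\end{Theorem}

\begin{proof}[Proof of the first statement]
We claim that $u_\infty(\Theta)>c$ if and only if some finite-memory mixture $\sigma$ with rational weights satisfies $\gamma_\infty^\theta(\sigma)>c$ for all $\theta\in\Theta$. Necessity follows from Theorem~\ref{thm:robust} by rounding the weights. Sufficiency follows from continuity and compactness.

For a given $\sigma$, Lemma~\ref{lem:reg} turns this condition into a first-order sentence over the reals, which is decidable \cite{Tar51}. It remains to enumerate the mixtures.
\end{proof}

The second statement is proved in Section~\ref{sec:undec}. It concerns an exact threshold. We do not know whether the robust value of a polytope of MDPs can be computed up to a prescribed error.

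\subsection{Learning}

On most models, an automaton does almost as well as any given learning rule.

\begin{Corollary}
Let $\mu$ be a prior, $\sigma$ a mixed strategy and $f(\theta):=\liminf_n\gamma_n^\theta(\sigma)$. For every $\eps>0$, some finite-memory mixture $\sigma'$ satisfies $\int(f(\theta)-\gamma_\infty^\theta(\sigma'))^+\,\mu(d\theta)\leq\eps$.
\end{Corollary}

\begin{proof}
Let $\varphi$ range over the weak$^*$ compact set of elements of $L^\infty(\mu)$ with $0\leq\varphi\leq1$. For each $\varphi$,
\[
\inf_{\sigma'}\int\varphi(\theta)\big(f(\theta)-\gamma_\infty^\theta(\sigma')\big)\,\mu(d\theta)\leq0.
\]
This is clear if $\varphi=0$. Otherwise it follows from Fatou's lemma and from Theorem~\ref{thm:bayes}, applied to the prior proportional to $\varphi\mu$. Now exchange $\sup_\varphi$ and $\inf_{\sigma'}$ by the minimax theorem.
\end{proof}

Write $v(\theta):=\sup_\sigma\gamma^\theta_\infty(\sigma)$ for the value of a known model.

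\begin{Corollary}
For an admissible set $\Theta$ of MDPs, the minimax average regret converges:
\[
\lim_{n\to\infty}\ \inf_{\sigma\text{ mixed}}\ \sup_{\theta\in\Theta}\big(v(\theta)-\gamma_n^\theta(\sigma)\big)
=\max_{\mu\in\Delta(\Theta)}\Big(\int v\,d\mu-v_\infty(\mu)\Big).
\]
The limit is zero as soon as some mixed strategy satisfies $\gamma_n^\theta(\sigma)\to v(\theta)$ for each $\theta\in\Theta$.
\end{Corollary}

\begin{proof}
In an MDP, $v(\theta)$ is attained by one of the finitely many pure stationary strategies \cite{Bla62}. So $v$ is continuous on $\Theta$ by Lemma~\ref{lem:reg}. Replace $g_\theta$ by $(g_\theta+1-v(\theta))/2$. The new set of models is a continuous image of $\Theta$. It is therefore admissible, and its priors are the images of the priors on $\Theta$. Theorem~\ref{thm:robust} gives the formula. Under the last assumption, bounded convergence gives $v_\infty(\mu)=\lim_nv_n(\mu)\geq\int v\,d\mu$ for all $\mu$. The reverse inequality always holds.
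\end{proof}

\section{Examples}\label{sec:ex}

\subsection{An illustrative example}

In the following MDP, the decision-maker can learn one part of the parameter to any precision, but has to choose which part.

\begin{Example}\label{ex:dice}
Fix integers $J,N\geq1$ and $L\geq0$. The parameters are $y_1,\dots,y_J\in[0,1]^N$, $b\in[0,1]$ and $z\in[0,1]^L$. There are two absorbing states, \emph{win} and \emph{lose}. The reward is $1$ in \emph{win} and $0$ elsewhere. In the initial state, the decision-maker chooses one of $J$ rooms or one of $L$ tests.
\begin{itemize}
\item \emph{Room $j$} has states $0,\dots,N$ and is entered at $0$. The action \emph{roll} moves to state $i\geq1$ of the room with probability $(1+y_{j,i})/(3N)$, and to its state $0$ otherwise. The action \emph{guess 1} wins with probability $(1+b)/3$, and \emph{guess 0} wins with probability $(2-b)/3$. A guess that does not win loses.
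\item \emph{Test $\ell$} moves to a state $\mathit{heads}_\ell$ with probability $\alpha:=(1+z_\ell)/3$, and to $\mathit{tails}_\ell$ otherwise. From these two states, every action wins with probability $1-9\alpha/10$ and $(1+9\alpha)/10$ respectively, and loses otherwise.
\end{itemize}
In a non-absorbing state, any action not listed leads to \emph{lose}.
\end{Example}

The graph does not depend on the parameters, and the transition function is an injective affine function of them. We identify a model with its parameters. The long-run reward is the probability of winning.

\begin{Lemma}\label{lem:dice}
For every prior $\mu$ on the parameters,
\[
v_\infty(\mu)=\frac12+\max\Big\{\max_{j}\ \frac13\,\EE_\mu\big|\EE_\mu(b-\tfrac12\mid y_j)\big|,\quad
\max_{\ell}\ \frac15\,\EE_\mu\big(z_\ell(1-z_\ell)\big)\Big\},
\]
where the second term is omitted if $L=0$.
\end{Lemma}

\begin{proof}
Test $\ell$ wins with probability $\frac1{10}+\frac95\alpha(1-\alpha)=\frac12+\frac15z_\ell(1-z_\ell)$.

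In room $j$, the two guesses win with probabilities $\frac12\pm\frac13(b-\frac12)$. Given $y_j$, the rolls are independent of $b$, which gives the upper bound for this room. By the law of large numbers, an infinite sequence of rolls determines $y_j$ almost surely. So the conditional expectation of $b$ given $n$ rolls converges in $L^1$ to $\EE_\mu(b\mid y_j)$. Rolling $n$ times and making the best guess therefore approaches the bound.
\end{proof}

\subsection{Negative results}

\subsubsection{Proof of Proposition~\ref{prop:finite}}

We use the free group of rotations behind the Banach--Tarski paradox. There are $U_2,U_3\in SO(3)$ that freely generate a free group \cite[Chapter 2]{Wag85}. Let $U_1$ be the identity. Take Example~\ref{ex:dice} with $J=3$, $N=9$ and $L=0$, and embed $SO(3)$ in $[0,1]^9$ by applying $t\mapsto(1+t)/2$ to each entry. To $(\omega,b)\in SO(3)\times\{0,1\}$ associate the model with parameter $b$ and
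\[
y_j=\omega\quad\text{if }b=0,\qquad y_j=U_j\omega\quad\text{if }b=1\qquad(j=1,2,3).
\]
These models form an admissible set $\Theta$.

Let $\mu^*$ make $\omega$ Haar distributed and $b$ an independent fair bit. Each $y_j$ is then independent of $b$. By Lemma~\ref{lem:dice}, $v_\infty(\mu^*)=1/2$, and no prior has a smaller value. By Theorem~\ref{thm:robust}, $u_\infty(\Theta)=1/2$.

Join $(\omega,1)$ to $(U_j\omega,0)$ by a link of colour $j$. Each model has one link of each colour, and the value of $y_j$ determines its link of colour $j$. Contracting the links of colour $1$ gives a disjoint union of Cayley graphs of the free group. So the links form a forest.

Let $\Theta'\subseteq\Theta$ be finite and nonempty, and choose a root in each tree that meets $\Theta'$. The decision-maker picks a room $j$ uniformly. He rolls long enough to identify $y_j$ among its finitely many possible values, with probability at least $1-\eps$ in every model of $\Theta'$. This identifies a link, and he guesses the bit of the endpoint closer to the root. Every model is the closer endpoint of at least two of its three links. So the guess is right with probability at least $\frac23(1-\eps)$. Letting $\eps\to0$, we get
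\[
u_\infty(\Theta')\geq\frac23\cdot\frac23+\frac13\cdot\frac13=\frac59.
\]

In particular, $v_\infty\geq5/9$ on the finitely supported priors, which are dense in $\Delta(\Theta)$. So $v_\infty$ is discontinuous at $\mu^*$. Each $v_n$ is a maximum of finitely many continuous functions, so the convergence is not uniform. \qed

\subsubsection{Proof of undecidability in Theorem~\ref{thm:complexity}}\label{sec:undec}

A configuration of a Turing machine consists of a control state and an arbitrary two-way infinite tape with a marked cell. It is \emph{immortal} if the machine never halts from it. Hooper \cite{Hoo66} proved that it is undecidable whether a given machine has an immortal configuration. We may assume that the machine has at least one instruction.

\paragraph{From machines to invariant measures.}
We recall the standard encoding by piecewise affine maps \cite{Moo90,BBKPT01}. Name the control states by distinct rationals in $[0,1]$, and let the tape alphabet be $\{0,\dots,r-1\}$. For a symbol $c$, put $\phi_c(t):=(2c+t)/(2r)$. The closed intervals $\phi_c([0,1])$ are pairwise disjoint.

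Consider an instruction ``in state $i$, on reading $c$, write $c'$, move, and enter state $i'$'', and a symbol $c_0$, which stands for the left neighbour of the marked cell. To these we associate the rectangle $\{(i,\phi_{c_0}(t),\phi_c(t')):t,t'\in[0,1]\}$, on which we define
\[
F\big(i,\phi_{c_0}(t),\phi_c(t')\big):=
\begin{cases}
\big(i',\ \phi_{c'}(\phi_{c_0}(t)),\ t'\big)&\text{for a move to the right},\\
\big(i',\ t,\ \phi_{c_0}(\phi_{c'}(t'))\big)&\text{for a move to the left}.
\end{cases}
\]
The rectangles are closed and disjoint. Their union $\mc D$ is compact, and $F\colon\mc D\to[0,1]^3$ is continuous. We claim that the following are equivalent:
\begin{enumerate}
\item[(a)] the machine has an immortal configuration;
\item[(b)] some forward orbit of $F$ stays in $\mc D$ forever;
\item[(c)] some $\xi\in\Delta(\mc D)$ equals its image $F_*\xi$.
\end{enumerate}

Split the tape into two infinite words, both read away from the head, with the marked cell first in the right word. Encode a word $c_1c_2\cdots$ by $\lim_n\phi_{c_1}\circ\dots\circ\phi_{c_n}(0)$. Then $F$ simulates the machine, so (a) implies (b).

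Conversely, decode $t\in[0,1]$ into an infinite word $W(t)$ letter by letter. Put $W(\phi_c(t)):=cW(t)$, and $W(t):=00\cdots$ if $t$ lies in none of the intervals. A point of $\mc D$ decodes to a non-halting configuration, and its image decodes to the next configuration. So (b) implies (a).

Under (b), any limit point of the empirical measures of the orbit satisfies (c), because $\mc D$ is compact and $F$ is continuous. Under (c), the orbit of $\xi$-almost every point stays in $\mc D$. This proves the claim.

\paragraph{From invariant measures to priors.}
Take Example~\ref{ex:dice} with $J=2$ and $N=3$. Use one test $\ell=(\mc R,b)$ for each rectangle $\mc R$ and each $b\in\{0,1\}$. Let $\mathbf 1_\ell$ be the corresponding unit vector, and put
\[
\Theta_\ell:=\big\{(y_1,y_2,b,z)=(y,F^b(y),b,\mathbf 1_\ell):y\in\mc R\big\},
\]
where $F^0$ is the identity and $F^1=F$. Each $\Theta_\ell$ is a rational convex polygon. Let $\Theta$ be the convex hull of their union. It is an admissible rational polytope of MDPs, computable from the machine. A point of $\Theta$ whose coordinates $z_\ell$ all lie in $\{0,1\}$ belongs to one of the sets $\Theta_\ell$.

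The minimum in Theorem~\ref{thm:robust} is attained. By Lemma~\ref{lem:dice}, we therefore have $u_\infty(\Theta)\geq1/2$, with equality if and only if some prior $\mu$ is carried by $\bigcup_\ell\Theta_\ell$ and satisfies
\begin{equation}\label{eq:hide}
\EE_\mu(b-\tfrac12\mid y_1)=\EE_\mu(b-\tfrac12\mid y_2)=0.
\end{equation}
For a prior carried by this union, put $\xi_0:=\mu(y_1\in\cdot\,,\,b=0)$ and $\xi_1:=\mu(y_1\in\cdot\,,\,b=1)$. Then \eqref{eq:hide} says that $\xi_0=\xi_1$ and $\xi_0=F_*\xi_1$. In that case $2\xi_0$ satisfies (c). Conversely, if $\xi$ satisfies (c), drawing $y_1$ from $\xi$ and an independent fair bit $b$ defines such a prior.

Thus $u_\infty(\Theta)>1/2$ if and only if the machine has no immortal configuration. \qed

\begin{Remark}
Condition \eqref{eq:hide} asks for a signed measure with two vanishing marginals. Such measures are classical in the approximation of functions by sums $f_1(y_1)+f_2(y_2)$; see \cite{MO83}.
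\end{Remark}

\subsubsection{Proof of Proposition~\ref{prop:boundary}}

\begin{Example}
The parameter is $t\in[0,1/2]$. The initial state $k_1$ has reward $0$. There, the action \emph{wait} leads with probability $t$ to an absorbing state with reward $1$, and otherwise stays in $k_1$. The action \emph{go} leads to a state $k_2$ with reward $1$. From $k_2$, every action leads with probability $t$ to an absorbing state with reward $0$, and otherwise stays in $k_2$.
\end{Example}

For each $t$, the long-run reward of playing \emph{go} at stage $n$ tends to $1$ as $n\to\infty$. So every prior has value $1$. Given a mixed strategy, let $\tau$ be the random stage at which it plays \emph{go} if the state has remained $k_1$. Its long-run reward is $\PP(\tau<\infty)$ for $t=0$. For $t>0$ it is $1-\EE((1-t)^{\tau-1}\mathbf 1_{\tau<\infty})$, which tends to $\PP(\tau=\infty)$ as $t\to0$. Hence $u_\infty(\Theta)\leq1/2$.

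\begin{Example}
There is one action, and there are three states $k_1,k_2,k_3$ with rewards $1,0,1$. The chain starts at $k_1$. At each stage it advances to the next state with probability $t$, and otherwise stays. The state $k_3$ is absorbing. The parameter ranges over $\{0\}\cup\{1/n_j:j\geq1\}$, where $n_j:=4^{j^2}$.
\end{Example}

The $n$-stage reward is $1-\frac1n\sum_{m=1}^{n-1}mt(1-t)^{m-1}$. For $t=1/n$, it tends to $2/e$. So $\limsup_ju_{n_j}(\Theta)\leq2/e$. The reward is $1$ for $t=0$, and at least $1-\min\{nt,1/(nt)\}$ for $t>0$. For $n=2^jn_j$, every allowed $t$ has $nt\geq2^j$ or $nt\leq2^{-j}$. So $u_n(\Theta)\geq1-2^{-j}$ for these $n$. \qed

\section{Structure of the proof}\label{sec:structure}

We now turn to Theorem~\ref{thm:bayes}. From the previous two sections, only Lemma~\ref{lem:reg} is used.

A \emph{belief} is an element $p\in\Delta(\mc X)$. Define $\EE^p_\sigma$ and $\gamma_*^p(\sigma)$ by integrating over $x$, and put $v_*(p):=\sup_\sigma\gamma_*^p(\sigma)$. A prior $\mu$ corresponds to the belief $p_1(d\theta,k):=\mu(d\theta)p_\theta(k)$. Given an initial belief and a strategy, let $P_m$ be the conditional law of $X_m:=(\theta,K_m)$ given $H_m$.

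\begin{Definition}[Finite-memory value]
For a belief $p$, let $V(p)$ be the supremum of $\gamma_\infty^p(\sigma)$ over finite-memory strategies $\sigma$.
\end{Definition}

The function $V$ has two properties that we need. First, it is lower semi-continuous, because Lemma~\ref{lem:reg} makes it a supremum of continuous functions. Second, for every belief $p$, strategy $\sigma$ and stage $m$,
\begin{equation}\label{eq:excessive}
\EE^p_\sigma\big(V(P_m)\big)\leq V(p).
\end{equation}
To see this, follow $\sigma$ for $m-1$ stages, and then switch to a finite-memory strategy that attains $V(P_m)$ up to $\eps$. There are finitely many histories of that length, so the resulting strategy has finite memory. Its long-run reward is at least $\EE^p_\sigma(V(P_m))-\eps$.

The next notion is taken from \cite{CSZ22}, with almost every initial state in place of every state in the support.

\begin{Definition}[Ergodic strategy]
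A strategy $\sigma$ is \emph{ergodic} for a belief $p$ if, for $p$-almost every $x$,
\begin{equation}\label{eq:ergodic}
\frac1n\sum_{m=1}^nG_m\longrightarrow\gamma_\infty^x(\sigma)\qquad\PP^x_\sigma\text{-almost surely.}
\end{equation}
\end{Definition}

The first key lemma represents any limit of values as an average of rewards of ergodic strategies.

\begin{Lemma}\label{lem:invariant}
Let $p_1$ be a belief, and let $(w^n)$ be evaluations such that $I(w^n)\to0$ and $v_{w^n}(p_1)\to\bar v$. There are $\nu\in\Delta(\Delta(\mc X))$ and a Borel function $\bar r\colon\Delta(\mc X)\to[0,1]$ such that:
\begin{enumerate}
\item $\int V\,d\nu\leq V(p_1)$;
\item $\int\bar r\,d\nu=\bar v$;
\item for $\nu$-almost every $p$, some strategy $\sigma$ is ergodic for $p$ and satisfies $\gamma_\infty^p(\sigma)=\bar r(p)$.
\end{enumerate}
\end{Lemma}

\begin{Remark}
Beliefs drawn from $\nu$ may be singular with respect to every belief reached in finite time. For instance, a real parameter may be known exactly. An ergodic strategy for such a belief can be useless at all nearby beliefs. The reward of an automaton is continuous in the belief, so it can be carried back to a finite stage. This is why finite memory enters the proof that the value exists.
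\end{Remark}

The second key lemma converts ergodic strategies into automata.

\begin{Lemma}\label{lem:finite}
If $\sigma$ is ergodic for $p$, then $\gamma_\infty^p(\sigma)\leq V(p)$.
\end{Lemma}

\begin{proof}[Proof of Theorem~\ref{thm:bayes} assuming Lemmas~\ref{lem:invariant} and~\ref{lem:finite}]
Let $p_1$ be the belief corresponding to $\mu$. Put $\bar v:=\limsup_{I(w)\to0}v_w(\mu)$, and take a sequence of evaluations realizing it. The two lemmas give
\[
\bar v=\int\bar r\,d\nu\leq\int V\,d\nu\leq V(p_1).
\]
For a finite-memory strategy $\sigma$, Lemma~\ref{lem:reg} and dominated convergence give
\begin{equation}\label{eq:fmconv}
|\gamma_w^\mu(\sigma)-\gamma_\infty^\mu(\sigma)|\leq\int\min\{1,C_\sigma(\theta)I(w)\}\,\mu(d\theta)\longrightarrow0
\quad\text{as }I(w)\to0.
\end{equation}
So $\liminf_{I(w)\to0}v_w(\mu)\geq V(p_1)$, and $v_w(\mu)$ converges to $V(p_1)$. By Fatou's lemma,
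\[
V(p_1)\leq v_\infty(\mu)\leq\lim_nv_n(\mu)=V(p_1).
\]
Finally, take a finite-memory strategy that attains $V(p_1)$ up to $\eps/2$, and apply \eqref{eq:fmconv}.
\end{proof}

\section{Super-support and proof of Lemma~\ref{lem:finite}}\label{sec:super}

Fix a belief $p$, a strategy $\sigma$ that is ergodic for $p$, and $\eps\in(0,1)$. Choose a finite set $\mc E$ of graphs such that, under $p$, the graph of $\theta$ lies in $\mc E$ with probability at least $1-\eps$. Let $\mc X_0$ be the Borel set of hidden states that satisfy \eqref{eq:ergodic} and have their graph in $\mc E$. Then $p(\mc X_0)\geq1-\eps$.

\subsection{Notation}

We write $hh'$ for the concatenation of two histories, and $\sigma[h]$ for the continuation strategy $h'\mapsto\sigma(hh')$. A \emph{$\sigma$-history} is a history in which every action is the one prescribed by $\sigma$. Its signals are arbitrary.

\begin{Definition}[Super-support]
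Let $e$ be a graph and $h=(a_1,s_1,\dots,a_m,s_m)$ a history. Let $B_e(h)$ be the set of pairs $(k,k')$ for which there are states $k=k_1,\dots,k_{m+1}=k'$ such that every $(k_i,a_i,k_{i+1},s_i)$ is an edge of $e$. For the empty history, this is the identity relation. The \emph{super-support} of $h$ is $B(h):=(B_e(h))_{e\in\mc E}$.
\end{Definition}

Let $\mc B$ be the set of super-supports of $\sigma$-histories. It is finite. For each $\beta\in\mc B$, fix a $\sigma$-history $h_\beta$ with $B(h_\beta)=\beta$.

\begin{Remark}
The relations $B_e(h)$ form the transition monoid of the graph, a standard object in automata theory. For one known model, the super-support of \cite{CSZ22} is the image under $B_e(h)$ of the partition of the initial states by long-run reward. By keeping the whole relation, we follow all possible partitions at once.
\end{Remark}

\subsection{Illustration}

Consider the two-state example of \cite{CSZ22}, now with unknown data. At each stage the state flips with an unknown probability $t\in(0,1)$, and the signal tells whether it did. The rewards are unknown too. Under a continuous prior, the posterior takes infinitely many values. Whether the two initial states have the same long-run reward depends on the model. The time needed to approach that reward need not be bounded as $t\to0$.

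Nevertheless, the super-support takes only two values. It is the identity after an even number of flips, and the transposition after an odd number. In the construction below, the numerical data enter only through the length of the blocks, which has to suit most models.

\subsection{Properties}

\begin{Lemma}[Updating]\label{lem:update}
If $B(h_1)=B(h_2)$, then $B(h_1h)=B(h_2h)$ for every history $h$. Moreover, in a model with graph $e$ and under any strategy, $(K_1,K_m)\in B_e(H_m)$ almost surely.
\end{Lemma}

\begin{proof}
The relation $B_e(h_1h)$ is the composition of $B_e(h_1)$ and $B_e(h)$, which gives the first statement. The second holds because the play almost surely follows edges of $e$.
\end{proof}

\begin{Lemma}[Restarting]\label{lem:restart}
Let $x=(\theta,k)\in\mc X_0$ have graph $e$. For all $\beta\in\mc B$ and all $k'$ with $(k,k')\in\beta_e$,
\[
\lim_{n\to\infty}\gamma_n^{(\theta,k')}(\sigma[h_\beta])=\gamma_\infty^x(\sigma).
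\]
\end{Lemma}

\begin{proof}
Let $m-1$ be the number of stages in $h_\beta$. This is a $\sigma$-history, and it labels a path from $k$ to $k'$ in the graph of $\theta$. So the event $\{H_m=h_\beta,\,K_m=k'\}$ has positive probability under $\PP^x_\sigma$. Given this event, \eqref{eq:ergodic} still holds almost surely, and the play from stage $m$ on has law $\PP^{(\theta,k')}_{\sigma[h_\beta]}$. Removing the first $m-1$ rewards does not change the limit of the averages. Bounded convergence concludes the proof.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:finite}}

\paragraph{Length of the blocks.}
For $x=(\theta,k)\in\mc X_0$ with graph $e$, put
\[
d_n(x):=\max\Big\{\big|\gamma_n^{(\theta,k')}(\sigma[h_\beta])-\gamma_\infty^x(\sigma)\big|:\ \beta\in\mc B,\ (k,k')\in\beta_e\Big\}.
\]
The maximum is over a finite nonempty set. So $d_n$ is Borel, takes values in $[0,1]$, and tends to $0$ pointwise by Lemma~\ref{lem:restart}. Fix $n$ such that $\int_{\mc X_0}d_n\,dp\leq\eps$.

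\paragraph{The strategy $\sigma'$.}
For $j\geq0$, block $j$ consists of the stages $jn+1,\dots,(j+1)n$. At the start of block $j$, the memory holds an element $\beta^j\in\mc B$, with $\beta^0:=B(\emptyset)$. During the block, $\sigma'$ applies $\sigma[h_{\beta^j}]$ to the history observed since the start of the block. If $h$ is the history of the whole block, then $\beta^{j+1}:=B(h_{\beta^j}h)$. This lies in $\mc B$, because $h_{\beta^j}h$ is a $\sigma$-history. The strategy stores one element of $\mc B$ and fewer than $n$ signals, so it has finite memory.

\paragraph{The reward of $\sigma'$.}
Fix $x=(\theta,k)\in\mc X_0$ with graph $e$. By Lemma~\ref{lem:update} and induction on $j$, we have $\beta^j=B(H_{jn+1})$. By the same lemma, $(k,K_{jn+1})\in\beta^j_e$ almost surely under $\PP^x_{\sigma'}$. Conditioning on the play up to the start of block $j$ gives
\[
\EE^x_{\sigma'}\Big(\frac1n\sum_{m=jn+1}^{(j+1)n}G_m\Big)
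=\EE^x_{\sigma'}\Big(\gamma_n^{(\theta,K_{jn+1})}(\sigma[h_{\beta^j}])\Big)
\geq\gamma_\infty^x(\sigma)-d_n(x).
\]
The bound does not depend on $j$. Average it over the first $L$ blocks and let $L\to\infty$. By Lemma~\ref{lem:reg}(2), we obtain $\gamma_\infty^x(\sigma')\geq\gamma_\infty^x(\sigma)-d_n(x)$. Since rewards lie in $[0,1]$,
\[
V(p)\geq\gamma_\infty^p(\sigma')\geq\int_{\mc X_0}\big(\gamma_\infty^x(\sigma)-d_n(x)\big)\,p(dx)\geq\gamma_\infty^p(\sigma)-2\eps.
\]
As $\eps$ is arbitrary, the lemma follows. \qed

\appendix

\section{Proof of Lemma~\ref{lem:invariant}}\label{app}

The passage from occupation measures to an invariant measure, followed by the ergodic theorem, comes from \cite{RV17,VZ16} and is also used in \cite{CSZ22}. The statements there require a compact and equicontinuous setting, so we give a complete proof.

\subsection{Notation}

For a belief $p$ and $(a,s)\in\mc A\times\mc S$, define a finite measure $p^{a,s}$ on $\mc X$ by
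\[
\int f\,dp^{a,s}:=\int\sum_{k'\in\mc K_\theta}q_\theta(k,a)(k',s)\,f(\theta,k')\ p(d\theta,dk).
\]
If $f$ is bounded and continuous, so is the integrand on the right. Hence $p\mapsto p^{a,s}$ is weakly continuous. Let $\psi(p,a,s)$ be the mass of $p^{a,s}$. Put $\Phi(p,a,s):=p^{a,s}/\psi(p,a,s)$ if this mass is positive, and $\Phi(p,a,s):=p$ otherwise. Bayes' rule reads $P_{m+1}=\Phi(P_m,A_m,S_m)$.

For a bounded Borel function $f$ on $\Delta(\mc X)$, put
\[
Tf(p,a):=\sum_{s\in\mc S}\psi(p,a,s)\,f(\Phi(p,a,s)).
\]
If $f$ is also continuous, then $Tf$ is continuous. Indeed, $\Phi$ is continuous where $\psi>0$, and a term tends to $0$ when its factor $\psi$ does. The function $\bar g(p,a):=\int g_\theta(k,a)\,p(d\theta,dk)$ is continuous too.

\subsection{Proof}

\paragraph{Step 1: occupation measures.}
Take strategies $\sigma^n$ with $\gamma^{p_1}_{w^n}(\sigma^n)\geq v_{w^n}(p_1)-1/n$. Define probability measures on $\Delta(\mc X)\times\mc A$ by
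\[
\eta_n:=\sum_{m\geq1}w^n_m\,\PP^{p_1}_{\sigma^n}\big((P_m,A_m)\in\cdot\,\big).
\]
They are tight. To see this, fix $\eps>0$. For $j\geq1$, choose a compact set $\mc C_j\subseteq\mc T$ such that $p_1(\theta\notin\mc C_j)\leq\eps4^{-j}$. The set $\mc X_j:=\{(\theta,k)\in\mc X:\theta\in\mc C_j\}$ is compact. The model never changes, so the expectation of $P_m(\mc X\setminus\mc X_j)$ is at most $\eps4^{-j}$, for every stage and strategy. By Markov's inequality, with probability at least $1-\eps$, the belief $P_m$ lies in
\[
\big\{p:\ p(\mc X\setminus\mc X_j)\leq2^{-j}\text{ for all }j\geq1\big\}.
\]
This set is closed, and it is compact by Prokhorov's theorem.

Passing to a subsequence, assume that $\eta_n$ converges weakly to $\eta$. Write $\eta(dp,a)=\nu(dp)\,\pi(a\mid p)$, where $\pi$ is Borel.

\paragraph{Step 2: properties of the limit.}
The function $V$ is bounded and lower semi-continuous. The portmanteau theorem and \eqref{eq:excessive} give
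\[
\int V\,d\nu\leq\liminf_n\sum_{m\geq1}w_m^n\,\EE^{p_1}_{\sigma^n}\big(V(P_m)\big)\leq V(p_1).
\]
This is the first statement of the lemma. Next, $\int\bar g\,d\eta_n=\gamma^{p_1}_{w^n}(\sigma^n)$, so
\begin{equation}\label{eq:reward}
\int\bar g\,d\eta=\bar v.
\end{equation}
For a bounded continuous function $f$ on $\Delta(\mc X)$, apply \eqref{eq:abel} to $c_m=\EE^{p_1}_{\sigma^n}(f(P_m))$. This gives $|\int(Tf-f)\,d\eta_n|\leq I(w^n)\|f\|_\infty$. In the limit,
\begin{equation}\label{eq:inv}
\int Tf\,d\eta=\int f\,d\nu.
\end{equation}
Both sides integrate $f$ against a probability measure, so \eqref{eq:inv} extends to all bounded Borel $f$.

\paragraph{Step 3: a stationary chain.}
Define a Markov chain $(Y_m)$ on $\Delta(\mc X)\times\mc X$ as follows. From $Y_m=(p,(\theta,k))$, draw $A_m$ from $\pi(\cdot\mid p)$, and then $(k',S_m)$ from $q_\theta(k,A_m)$. Put $G_m:=g_\theta(k,A_m)$ and $Y_{m+1}:=(\Phi(p,A_m,S_m),(\theta,k'))$. Let $Y_1$ have law $\nu(dp)\,p(dx)$.

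This law is invariant. Indeed, let $f$ be a bounded Borel function of $(p,x)$, and put $\bar f(p):=\int f(p,x)\,p(dx)$. By \eqref{eq:inv},
\[
\EE f(Y_2)=\int\sum_{s\in\mc S}\Big(\int f(\Phi(p,a,s),x)\,p^{a,s}(dx)\Big)\,d\eta(p,a)
=\int T\bar f\,d\eta=\int\bar f\,d\nu=\EE f(Y_1).
\]
So the sequence $(Y_m,A_m,S_m)_{m\geq1}$ is stationary. Put $\Lambda:=\liminf_n\frac1n\sum_{m=1}^nG_m$. By Birkhoff's theorem and \eqref{eq:reward}, the averages converge almost surely to $\Lambda$, and $\EE\Lambda=\bar v$.

Let $r(p,x)$ be the expectation of $\Lambda$ for the chain started at $(p,x)$, and put $\bar r(p):=\int r(p,x)\,p(dx)$. Then $\int\bar r\,d\nu=\bar v$, which is the second statement.

The variable $\Lambda$ is invariant under the shift. By the Markov property,
\[
\EE(\Lambda\mid Y_1,A_1,S_1,\dots,Y_m)=r(Y_m).
\]
By martingale convergence, $\EE|r(Y_m)-\Lambda|\to0$. By stationarity, this expectation does not depend on $m$. Hence $\Lambda=r(Y_1)$ almost surely. So $\nu$-almost every $p$ has the following property: for $p$-almost every $x$, the average rewards of the chain started at $(p,x)$ converge almost surely to $r(p,x)$.

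\paragraph{Step 4: removing the randomization.}
Fix such a belief $p$. For a history $h$, let $\Phi(p,h)$ be obtained by applying $\Phi$ along $h$. Draw an action from $\pi(\cdot\mid\Phi(p,h))$, independently for each history $h$. This defines a mixed strategy that does not depend on $x$. A play meets each history at most once. So, from every $x$, this mixed strategy induces the same law of states, actions and signals as the chain started at $(p,x)$.

By Fubini's theorem, almost every realization $\sigma$ has the following property: for $p$-almost every $x$, the average rewards converge $\PP^x_\sigma$-almost surely to $r(p,x)$. Such a strategy is ergodic for $p$ and satisfies $\gamma_\infty^p(\sigma)=\bar r(p)$. This is the third statement. \qed

\end{document}
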